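\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\el}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ha}{\mathbf{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tab}{\mathfrak{t}}
\newcommand{\Contc}{\mathrm{Contc}}
\newcommand{\res}{\mathrm{res}}

\begin{document}

\begin{center}
\textbf{\large An elementary determination of the Rouquier blocks\\
of the cyclotomic Ariki-Koike algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

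\noindent ABSTRACT. Chlouveraki has described the Rouquier blocks of the
cyclotomic Hecke algebras of $G(d,1,r)$ in terms of charged symbols. We give a
short proof of her theorem, for all cyclotomic specializations. It uses only the
seminormal representations and the standard basis of the affine Hecke algebra,
and assumes no earlier classification of blocks.

\section*{Introduction}

Rouquier \cite{Rou} identified Lusztig's families of characters of a Weyl group
with the blocks of its Iwahori-Hecke algebra over a certain ring. Blocks over
this ring make sense for the cyclotomic Hecke algebras of complex reflection
groups, and are now called ``Rouquier blocks''. For $G(d,1,r)$, they were first
studied by Brou\'e and Kim \cite{BK}, whose description by the contents of
symbols is valid when $d$ is a prime power. The answer for arbitrary $d$ is the
main theorem of Chlouveraki's paper \cite[Theorem 3.18]{Ch}.

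The proof in \cite{Ch} combines the theory of essential hyperplanes, the formula
for the Schur elements, the result of \cite{BK}, and the classification by Lyle
and Mathas \cite{LyMa} of the blocks of Ariki-Koike algebras over a field. That
classification rests in turn on the cyclotomic $q$-Schur algebras and their
Jantzen sum formula. When the Hecke parameter is not $1$, it also follows from
the description of the center recently obtained by Hu, Mathas, Shi and Webster
\cite{HMSW} through the cohomology of quiver varieties.

The purpose of this note is to prove Chlouveraki's theorem (Theorem \ref{RB}
below) without any of these results. We quote only the basic properties of the
affine Hecke algebra (\S\ref{affine}) and the construction of the irreducible
representations by Ariki and Koike (Theorem \ref{AK}).

Separating characters is a standard matter of symmetric polynomials in the
Jucys-Murphy elements. The difficulty is to show that two characters \emph{do}
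lie in the same block. If the Hecke parameter $x$ is not $1$, it is enough to
treat two multipartitions which differ by moving a rim hook from one component
to another. Modulo a suitable prime, the corresponding modules are induction
products $N\circ M\circ C$ and $N'\circ M'\circ C$, and the rim hook gives a
module $\Sigma$ which can be detached from $M$ and attached to $N$:
$$N\circ M\longrightarrow N\circ\Sigma\circ M'\longrightarrow N'\circ M'.$$
A glance at coset representatives shows that this composite is not zero, and so
the two characters are in the same block. If $x=1$, the trace of a central
idempotent on a principal series module gives the result directly.

Several ingredients have earlier sources. Homomorphisms between Specht modules
obtained by moving nodes were constructed, using quiver Hecke algebras, by Lyle
and Mathas \cite{LyMa2}, Witty \cite{Wi} and Forsberg Conde \cite{FC}. The
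closest to ours are those of \cite[Theorem 3.14]{Wi}, where a skew shape is
moved between the two components of a bipartition. Our construction is instead
an adaptation of an argument of Kang, Kashiwara, Kim and Oh
\cite[Lemma 3.1]{KKKO}. Lemma \ref{coinduction} is the known comparison of
induction with coinduction (cf.\ \cite{Va}), and Lemma \ref{Ryser} is Ryser's
interchange theorem \cite{Ry}; such exchanges of entries are familiar in this
subject from Fayers \cite{Fa}. The trace argument for $x=1$ is modeled on the
classical proof that an integral group ring has no nontrivial idempotents. We
include proofs of all the statements that we use, apart from the two quotations
mentioned above.

\section{Blocks over the Rouquier ring}

\subsection{The Rouquier ring}

Fix integers $d,r\geq 1$ and put $\zeta:=\exp(2\pi i/d)$ and $K:=\Q(\zeta)$. Let
$y$ be an indeterminate. The \emph{Rouquier ring} is
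$$R:=\Z[\zeta]\,[\,y,\;y^{-1},\;(y^j-1)^{-1}_{j\geq 1}\,]\subset K(y).$$
Let $q$ be a positive power of $y$. (In \cite{Ch}, the exponent is the number of
roots of unity in $K$; its value will play no role.) If $\p$ is a prime ideal of
$\Z[\zeta]$, we write $F_\p$ for the field of fractions of $(\Z[\zeta]/\p)[y]$.
Reduction modulo $\p$ extends to a ring homomorphism $R\rightarrow F_\p$.

\begin{lemma}\label{ring}\
\begin{enumerate}
\item Let $\m$ be a maximal ideal of $R$. Then
$\zeta^aq^i\equiv\zeta^bq^j \pmod \m$ if and only if $i=j$ and $\zeta^a-\zeta^b$
belongs to the prime ideal $\m\cap\Z[\zeta]$.
\item We have $R\cap\Q=\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $d$-th power of the congruence gives $q^{d(i-j)}-1\in\m$, and this
element is a unit unless $i=j$. The rest is clear.

(2) If $R$ contained a fraction in lowest terms with denominator divisible by a
prime $p$, it would contain $1/p$. But $R$ maps to a field $F_\p$ of
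characteristic $p$.
\end{proof}

\subsection{Blocks and central elements}

Let $A$ be an $R$-algebra, free of finite rank, such that $K(y)A$ is split
semisimple. A central element $z$ of $A$ acts by a scalar $z(\chi)$ on the simple
$K(y)A$-module with character $\chi$. If $e$ is a central idempotent, then
$e(\chi)\in\{0,1\}$. Two irreducible characters $\chi,\psi$ are \emph{in the same
block} of $A$ if $e(\chi)=e(\psi)$ for every central idempotent $e$ of $A$.

\begin{lemma}\label{separation}
Let $z_1,\ldots,z_r$ be central elements of $A$ with all $z_j(\chi)\in R$. Call
$\chi$ and $\psi$ congruent if there is a maximal ideal of $R$ containing
$z_j(\chi)-z_j(\psi)$ for all $j$. Then two characters in the same block are
joined by a chain of congruences.
\end{lemma}

\begin{proof}
Let $C$ be a class of the equivalence relation generated by congruence. For
$\chi\in C$ and $\psi\notin C$, there are $c_j\in R$ with
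$\sum_jc_j(z_j(\chi)-z_j(\psi))=1$. The central element
$z_{\chi\psi}:=\sum_jc_j(z_j-z_j(\psi))$ takes the value $1$ at $\chi$ and $0$ at
$\psi$. Hence
$$1-\prod_{\chi\in C}\Big(1-\prod_{\psi\notin C}z_{\chi\psi}\Big)$$
takes the value $1$ on $C$ and $0$ elsewhere. It is a central idempotent of $A$,
so $C$ is a union of blocks.
\end{proof}

\section{Affine Hecke algebras}

\subsection{Generalities}\label{affine}

Let $\Lambda$ be a commutative ring and $x\in\Lambda^\times$. The \emph{affine
Hecke algebra} $\Ha_r$ is the $\Lambda$-algebra generated by
$T_1,\ldots,T_{r-1}$ and commuting invertible elements $X_1,\ldots,X_r$, subject
to the braid relations of $\Sym_r$ for the $T_i$ and to
$$(T_i-x)(T_i+1)=0,\qquad T_iX_iT_i=xX_{i+1},\qquad
T_iX_j=X_jT_i\quad(j\neq i,i+1).$$
Put $P:=\Lambda[X_1^{\pm1},\ldots,X_r^{\pm1}]$ and $s_i:=(i,i+1)$, and let $\ell$
be the length function of $\Sym_r$. The algebra $\Ha_r$ is free over $P$, on
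either side, with the usual basis $(T_w)_{w\in\Sym_r}$, and the symmetric
polynomials in the $X_j$ are central (cf.\ \cite[\S3]{Lu}). The following rules
come from the relations, by induction on the length.
\begin{itemize}
\item[(H1)] $X_jT_w-T_wX_{w^{-1}(j)}\in\sum_{\ell(v)<\ell(w)}T_vP$.
\item[(H2)] $T_iT_w$ is a linear combination of $T_w$ and $T_{s_iw}$.
\item[(H3)] $T_vT_w=T_{vw}$ if $\ell(vw)=\ell(v)+\ell(w)$. Otherwise, $T_vT_w$ is
a linear combination of elements $T_u$ with $\ell(u)<\ell(v)+\ell(w)$.
\end{itemize}

We regard $\Ha_{a,b}:=\Ha_a\otimes\Ha_b$ as a subalgebra of $\Ha_{a+b}$, which is
free over it of rank $\binom{a+b}{a}$ on either side. Let $D_{a,b}$ be the set of
permutations which are increasing on $\{1,\ldots,a\}$ and on
$\{a+1,\ldots,a+b\}$. These are the shortest representatives of the cosets
$w(\Sym_a\times\Sym_b)$. The \emph{induction product} of an $\Ha_a$-module $M$
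and an $\Ha_b$-module $N$ is
\begin{equation}\label{product}
M\circ N:=\Ha_{a+b}\otimes_{\Ha_{a,b}}(M\otimes N)
=\bigoplus_{w\in D_{a,b}}T_w\otimes(M\otimes N).
\end{equation}
It is associative and commutes with change of the ring $\Lambda$.

\subsection{Transferring a factor}

In this subsection, $\Lambda$ is a field and all modules are finite-dimensional.

\begin{lemma}\label{coinduction}
Let $L$, $M$, $N$ be modules for $\Ha_{a+b}$, $\Ha_a$, $\Ha_b$ respectively. If
there is a nonzero $\Ha_{b,a}$-homomorphism $\rho:L\rightarrow N\otimes M$, then
there is a nonzero $\Ha_{a+b}$-homomorphism $L\rightarrow M\circ N$.
\end{lemma}

\begin{proof}
Let $L':=\mathrm{Hom}_{\Ha_{b,a}}(\Ha_{a+b},N\otimes M)$ be the coinduced module.
The map $v\mapsto(h\mapsto\rho(hv))$ is a nonzero homomorphism
$L\rightarrow L'$, so it suffices to show that $M\circ N\simeq L'$.

Let $\omega$ be the longest element of $D_{a,b}$. It has length $ab$, it sends
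$i$ to $i+b$ for $i\leq a$, and it sends $i$ to $i-a$ for $i>a$. Define
$\tau:M\circ N\rightarrow N\otimes M$ by taking the component of $T_\omega$ in
(\ref{product}) and exchanging the two factors. Then $\tau$ kills
$T_w\otimes(M\otimes N)$ for all $w$ outside the coset
$\omega(\Sym_a\times\Sym_b)=(\Sym_b\times\Sym_a)\omega$, and in particular for
all $w\neq\omega$ with $\ell(w)\leq ab$.

The map $\tau$ is $\Ha_{b,a}$-linear. For the $X_j$, this follows from (H1). For
$T_i$ with $i\neq b$, it follows from (H2) and
$T_iT_\omega=T_\omega T_{\omega^{-1}(i)}$. We thus have a homomorphism
$$M\circ N\rightarrow L',\qquad v\mapsto(h\mapsto\tau(hv)).$$
Let $v=\sum_{w\in D_{a,b}}T_w\otimes v_w$ be nonzero, and choose $w$ of maximal
length with $v_w\neq0$. Every inversion of $w$ is an inversion of $\omega$, so
$\ell(\omega w^{-1})=ab-\ell(w)$. By (H3),
$\tau(T_{\omega w^{-1}}v)=\tau(T_\omega\otimes v_w)\neq0$. The homomorphism is
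therefore injective, and its source and target have the same dimension.
\end{proof}

\begin{proposition}\label{transfer}
Let $M$, $M'$, $N$, $N'$, $\Sigma$ be nonzero modules for $\Ha_{c+a}$, $\Ha_a$,
$\Ha_b$, $\Ha_{b+c}$, $\Ha_c$ respectively. Suppose that $M'\otimes\Sigma$ is a
quotient of the restriction of $M$, and that $N\otimes\Sigma$ is a submodule of
the restriction of $N'$. Then there is a nonzero homomorphism
$N\circ M\rightarrow N'\circ M'$.
\end{proposition}

\begin{proof}
Lemma \ref{coinduction} gives a nonzero homomorphism
$\iota:M\rightarrow\Sigma\circ M'$. The inclusion $N\otimes\Sigma\subset N'$
induces a homomorphism $N\circ\Sigma\rightarrow N'$. Consider the composite
$$N\circ M\longrightarrow N\circ\Sigma\circ M'\longrightarrow N'\circ M'.$$
Choose $0\neq v'\in N$, and $v\in M$ with
$\iota(v)=\sum_{w\in D_{c,a}}T_w\otimes v_w\neq0$. The composite sends
$1\otimes(v'\otimes v)$ to
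$$\sum_{w\in D_{c,a}}T_{1\times w}\otimes(v'\otimes v_w),\qquad\text{where }
v'\otimes v_w\in N\otimes\Sigma\otimes M'\subset N'\otimes M'.$$
The permutations $1\times w\in\Sym_b\times\Sym_{c+a}$ are distinct elements of
$D_{b+c,a}$. By (\ref{product}), the sum is not zero.
\end{proof}

\section{Rouquier blocks of the Ariki-Koike algebras}

\subsection{Combinatorics}

For a partition $\alpha$ with at most $l$ parts, put
$$B(\alpha,l):=\{\alpha_i+l-i\mid 1\leq i\leq l\}.$$
Every set of $l$ nonnegative integers arises in this way from a unique $\alpha$.
The \emph{nodes} of a multipartition $\el=(\el^{(a)})_a$ are the triples
$(i,j,a)$ with $1\leq j\leq\el^{(a)}_i$. Given large enough integers $l_a$, the
\emph{symbol} of $\el$ with row lengths $(l_a)$ is the family of sets
$B(\el^{(a)},l_a)$, and the \emph{content} of the node $(i,j,a)$ is $l_a+j-i$.
The \emph{entries} of the symbol are counted with multiplicity.

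A \emph{weight system} is a family of integers $(k_a)$. Let $hc_\el$ be the least
integer $h$ such that $\el^{(a)}$ has at most $h+k_a$ parts for every $a$. The
\emph{charged content} $\Contc_\el$ of \cite{BK,Ch} is the multiset of entries of
the symbol with row lengths $(hc_\el+k_a)$.

\begin{lemma}\label{contents}
Let $\el,\mu$ be multipartitions, let $h\geq hc_\el,hc_\mu$, and use the row
lengths $l_a=h+k_a$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\Contc_\el=\Contc_\mu$ for the weight system $(k_a)$;
\item[\rm(ii)] the symbols of $\el$ and $\mu$ have the same multiset of entries;
\item[\rm(iii)] the nodes of $\el$ and $\mu$ have the same multiset of contents.
\end{enumerate}
\end{lemma}

\begin{proof}
Increasing $h$ by one adds $1$ to every entry and adjoins $0$ to every row. For
$h=hc_\el$, some row does not contain $0$. Thus, in general, $h-hc_\el$ is the
least nonnegative integer whose multiplicity is smaller than the number of rows.
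As $\Contc_\el$ also determines $hc_\el$, by its cardinality, (i) and (ii) are
equivalent.

The contents in the $i$-th row of $\el^{(a)}$ are the integers $c$ with
$l_a-i<c\leq\el^{(a)}_i+l_a-i$. So the number of nodes of content $c$ is the
number of entries $\geq c$, minus the corresponding number for the empty
multipartition. Hence (ii) and (iii) are equivalent.
\end{proof}

An \emph{interchange} in a symbol $(B_a)$ consists in choosing two rows $s,t$ and
entries $j\in B_s\setminus B_t$ and $i\in B_t\setminus B_s$, and exchanging these
entries. It preserves the size of the multipartition. We call it
\emph{elementary} if $B_s$ and $B_t$ have the same entries strictly between $i$
and $j$.

\begin{lemma}\label{Ryser}
Two symbols $(B_a)$ and $(B'_a)$ with the same row lengths and the same multiset
of entries are joined by a chain of interchanges. If there are only two rows,
the interchanges can be taken to be elementary.
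\end{lemma}

\begin{proof}
Let $j$ be the largest integer at which the symbols differ. There are rows $s,t$
with $j\in B_s\setminus B'_s$ and $j\in B'_t\setminus B_t$. Write a bar for the
set of entries less than $j$. We cannot have both $\bar B_t\subseteq\bar B_s$ and
$\bar B'_s\subseteq\bar B'_t$, for then
$$|\bar B_t|\leq|\bar B_s|<|\bar B'_s|\leq|\bar B'_t|<|\bar B_t|.$$
So in one of the two symbols, $j$ can be interchanged with a smaller entry,
between the rows $s$ and $t$. This reduces the number of rows which differ at $j$
and changes nothing above $j$. The first assertion follows by induction.

If there are two rows, list the entries of multiplicity one in increasing order
and record the row of each. This gives a word in two letters, and the words of
the two symbols are rearrangements of each other. Exchanging two adjacent
distinct letters is an elementary interchange.
\end{proof}

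\begin{lemma}\label{hook}
Suppose that the symbol of $(\alpha',\beta')$ is obtained from that of
$(\alpha,\beta)$ by an elementary interchange of $j$, in the row of $\alpha$,
with $i<j$. Then $\alpha'\subset\alpha$ and $\beta\subset\beta'$, and a
translation preserving contents carries the skew diagram $\alpha/\alpha'$ onto
$\beta'/\beta$.
\end{lemma}

\begin{proof}
Let $b_1>\cdots>b_{f-1}$ be the common entries between $i$ and $j$, and put
$b_0:=j$, $b_f:=i$. Both in passing from $\alpha'$ to $\alpha$ and in passing
from $\beta$ to $\beta'$, the consecutive entries $(b_1,\ldots,b_f)$ are replaced
by $(b_0,\ldots,b_{f-1})$. Each skew diagram therefore occupies $f$ consecutive
rows, the $g$-th of which consists of the nodes with contents
$b_g+1,\ldots,b_{g-1}$.
\end{proof}

\begin{example}
The symbol $(\{5,4,2\},\{6,2,1\})$ belongs to $((3,3,2),(4,1,1))$. Interchanging
$4$ and $1$ gives $((3,1,1),(4,3,2))$. A rim hook with contents $2,3,4$ has moved
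from the first component to the second.
\end{example}

\subsection{Cyclotomic Ariki-Koike algebras}

Fix integers $n,m_0,\ldots,m_{d-1}$, that is, a cyclotomic specialization
$$u_a:=\zeta^aq^{m_a}\quad(0\leq a<d),\qquad x:=q^n,$$
and take $\Lambda=R$. The \emph{cyclotomic Ariki-Koike algebra} $\HH$ of
$G(d,1,r)$ over $R$ is the quotient of $\Ha_r$ by the two-sided ideal generated
by $(X_1-u_0)\cdots(X_1-u_{d-1})$. Its blocks are the \emph{Rouquier blocks}. The
generators $\mathbf{s},\mathbf{t}_i$ of \cite{Ch} are the images of $X_1,T_i$.

The \emph{residue} of a node $(i,j,a)$ is $u_ax^{j-i}$. For a standard tableau
$\tab$, we write $\res_\tab(i)$ for the residue of the node containing $i$. Since
$x$ is either $1$ or not a root of unity, and no $u_a/u_b$ with $a\neq b$ is a
power of $x$, the results of \cite[\S3]{ArKo} and \cite{Ar} give the following.

\begin{theorem}[Ariki, Koike]\label{AK}
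The algebra $\HH$ is free of finite rank over $R$, and $K(y)\HH$ is split
semisimple. Its simple modules $V_\el$ are indexed by the $d$-partitions $\el$ of
$r$. The module $V_\el$ has a basis $(v_\tab)$ indexed by the standard tableaux
of shape $\el$, with
\begin{equation}\label{seminormal}
X_iv_\tab=\res_\tab(i)\,v_\tab,\qquad
T_iv_\tab=\gamma\,v_\tab+(1+\gamma)\,v_{s_i\tab},\qquad
\gamma=\frac{x-1}{1-\res_\tab(i)/\res_\tab(i+1)}.
\end{equation}
Here $v_{s_i\tab}=0$ if $s_i\tab$ is not standard. If $i$ and $i+1$ lie in the
same component, then $\gamma=(x-1)/(1-x^c)$ for an integer $c\neq0$, which is to
be read as $-1/c$ when $x=1$.
\end{theorem}

We write $\chi_\el$ for the character of $V_\el$, and $e(\el)$ for
$e(\chi_\el)$.

\begin{definition}\label{relation}
Let $\el,\mu$ be $d$-partitions of $r$. We write $\el\sim\mu$ if, for some
$0\leq s<t<d$,
\begin{enumerate}
\item the components of $\el$ and $\mu$ other than $s$ and $t$ coincide;
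\item for some integer $k$ with $kn+m_s-m_t=0$, the bipartitions
$\el^{st}:=(\el^{(s)},\el^{(t)})$ and $\mu^{st}:=(\mu^{(s)},\mu^{(t)})$ have the
same charged content for the weight system $(0,k)$;
\item $\zeta^s-\zeta^t$ lies in a prime ideal $\p$ of $\Z[\zeta]$.
\end{enumerate}
If $n\neq0$, let $\approx$ be the equivalence relation generated by $\sim$. If
$n=0$, let $\approx$ be the equivalence relation generated by $\sim$ and by the
relation ``$|\el^{(a)}|=|\mu^{(a)}|$ for all $a$''.
\end{definition}

When $n\neq0$, we fix once and for all a way of writing
$$m_a=\varepsilon_a+nl_a,\qquad\text{with } l_a\geq r,\text{ and }
\varepsilon_a=\varepsilon_b\text{ whenever }m_a\equiv m_b\ (\mathrm{mod}\ n),$$
and we take symbols and contents with the row lengths $(l_a)$. A node of content
$c$ in the component $a$ then has residue
\begin{equation}\label{residue}
\zeta^aq^{\varepsilon_a}x^c.
\end{equation}
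By Lemma \ref{contents}, condition (2) now says that
$\varepsilon_s=\varepsilon_t$ and that the rows $s$ and $t$, taken together, have
the same multiset of entries for $\el$ as for $\mu$.

\subsection{Residues}

\begin{proposition}\label{necessary}
If $\chi_\el$ and $\chi_\mu$ are in the same Rouquier block, then
$\el\approx\mu$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{separation} to the elementary symmetric polynomials in
$X_1,\ldots,X_r$. By (\ref{seminormal}), we may assume that $\el$ and $\mu$ have
the same multiset of residues modulo a maximal ideal $\m$ of $R$. Divide
$\{0,\ldots,d-1\}$ into classes, putting $a$ and $b$ together if
$\zeta^a-\zeta^b\in\m$ and $m_a-m_b\in n\Z$.

Suppose that $n\neq0$. By (\ref{residue}) and Lemma \ref{ring}, two nodes have
the same residue modulo $\m$ if and only if they have the same content and their
components are in the same class. So, for each class $I$, the multipartitions
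$(\el^{(a)})_{a\in I}$ and $(\mu^{(a)})_{a\in I}$ have the same multiset of
contents. By Lemmas \ref{contents} and \ref{Ryser}, we can pass from $\el$ to
$\mu$ by interchanges, each between two rows of the same class. Every such
interchange is an instance of $\sim$.

Suppose that $n=0$. Two nodes now have the same residue modulo $\m$ if and only
if their components are in the same class. So
$\sum_{a\in I}|\el^{(a)}|=\sum_{a\in I}|\mu^{(a)}|$ for each class $I$. The sizes
of the components can thus be changed from those of $\el$ to those of $\mu$ by
moves $(r_s,r_t)\leftrightarrow(r_s-1,r_t+1)$, with $s<t$ in the same class.
Each move is realized by an instance of $\sim$. Indeed, by Lemma \ref{contents},
the bipartitions $((r_s),(r_t))$ and $((r_s-1),(r_t+1))$ have the same charged
content for the weight system $(0,r_s-1-r_t)$, and $kn+m_s-m_t=0$ for every $k$.
\end{proof}

\subsection{Determination of the Rouquier blocks}

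It remains to prove the converse. We fix a central idempotent $e$ of $\HH$.

\subsection*{\normalsize Case 1: $n\neq0$}

The coefficients $(x-1)/(1-x^c)$ lie in $R$. For a partition $\alpha$, the
formulas (\ref{seminormal}), with a single component of parameter $u_a$,
therefore define an $\Ha_{|\alpha|}$-module $S_a^\alpha$ which is free over $R$
on the standard tableaux of shape $\alpha$.

Let $\alpha'\subset\alpha$. The tableaux in which $1,\ldots,|\alpha'|$ fill
$\alpha'$ span a submodule for $\Ha_{|\alpha'|,|\alpha|-|\alpha'|}$, and so do
the remaining tableaux. Hence the same formulas define a module
$S_a^{\alpha/\alpha'}$ on the standard tableaux of the skew shape
$\alpha/\alpha'$, and
\begin{equation}\label{summand}
S_a^{\alpha'}\otimes S_a^{\alpha/\alpha'}
\text{ is a direct summand of the restriction of }S_a^\alpha.
\end{equation}

\begin{lemma}\label{lattice}
Let $\el$ be a $d$-partition of $r$, and let $L$ be the induction product of the
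modules $S_a^{\el^{(a)}}$, $0\leq a<d$, taken in any order. Then $L$ is an
$\HH$-module, on which $e$ acts by the scalar $e(\el)$.
\end{lemma}

\begin{proof}
Consider the tableaux in which the components of $\el$ are filled one after
another, in the chosen order. By (\ref{seminormal}), they span in $V_\el$ a copy
of the tensor product of the $K(y)\otimes S_a^{\el^{(a)}}$. This gives a nonzero
homomorphism $K(y)\otimes L\rightarrow V_\el$. It is surjective because $V_\el$
is simple, and so bijective because both dimensions equal the number of standard
tableaux of shape $\el$. As $L$ is free over $R$, it embeds in $V_\el$.
\end{proof}

\begin{proposition}\label{case1}
If $n\neq0$ and $\el\sim\mu$, then $e(\el)=e(\mu)$.
\end{proposition}

\begin{proof}
Let $s,t,\p$ be as in Definition \ref{relation}, and write
$\el^{st}=(\alpha,\beta)$ and $\mu^{st}=(\alpha',\beta')$. By Lemma \ref{Ryser},
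we may assume that $\el$ and $\mu$ differ by one elementary interchange.
Exchanging $\el$ and $\mu$ if necessary, we are in the situation of Lemma
\ref{hook}.

Extend scalars to $F_\p$, and let $M,M',N,N'$ be the modules obtained from
$S_s^{\alpha}$, $S_s^{\alpha'}$, $S_t^{\beta}$, $S_t^{\beta'}$. In $F_\p$ we have
$\zeta^sq^{\varepsilon_s}=\zeta^tq^{\varepsilon_t}$. By (\ref{residue}), the
translation of Lemma \ref{hook} preserves the images of the residues in $F_\p$,
and so identifies $F_\p\otimes S_s^{\alpha/\alpha'}$ with
$F_\p\otimes S_t^{\beta'/\beta}$. Call this module $\Sigma$. By (\ref{summand}),
Proposition \ref{transfer} applies and gives a nonzero homomorphism
$N\circ M\rightarrow N'\circ M'$.

Let $C$ be the induction product of the $F_\p\otimes S_a^{\el^{(a)}}$ with
$a\neq s,t$. By (\ref{product}), the induced homomorphism
$$N\circ M\circ C\longrightarrow N'\circ M'\circ C$$
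is still nonzero. By Lemma \ref{lattice}, $e$ acts by $e(\el)$ on its source and
by $e(\mu)$ on its target. These two elements of $\{0,1\}$ agree in $F_\p$, so
they are equal.
\end{proof}

\subsection*{\normalsize Case 2: $n=0$}

\begin{proposition}\label{case2}
If $n=0$, then $e(\el)$ depends only on the sizes $|\el^{(a)}|$. Moreover,
$e(\el)=e(\mu)$ whenever $\el\sim\mu$.
\end{proposition}

\begin{proof}
Here $\Ha_r=P\rtimes\Sym_r$. For a word $\mathbf{a}=(a_1,\ldots,a_r)$ in
$\{0,\ldots,d-1\}$, let $M_{\mathbf{a}}:=\Ha_r\otimes_PR$, where $X_i$ acts on
$R$ by $u_{a_i}$. In the basis $(w\otimes1)_{w\in\Sym_r}$, the element $X_1$ is
diagonal, with eigenvalues among the $u_a$. So $M_{\mathbf{a}}$ is an
$\HH$-module.

The idempotent $e$ commutes with $\Sym_r$, which permutes the basis transitively.
Hence all the diagonal entries of $e$ are equal, say to $\delta\in R$. The trace
$r!\,\delta$ is the rank of $e$, an integer between $0$ and $r!$. Since
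$R\cap\Q=\Z$, we get $\delta\in\{0,1\}$, and $e$ acts on $M_{\mathbf{a}}$ by the
scalar $\delta$.

Say that $\mathbf{a}$ is a word for $\el$ if each letter $a$ occurs $|\el^{(a)}|$
times in it. In that case, some $v_\tab\in V_\el$ satisfies
$X_iv_\tab=u_{a_i}v_\tab$ for all $i$. So $V_\el$ is a quotient of
$K(y)\otimes M_{\mathbf{a}}$, and $e(\el)=\delta$. This proves the first
assertion.

Now let $\el\sim\mu$, with $s,t,\p$ as in Definition \ref{relation}. Then
$m_s=m_t$, so $u_s=u_t$ in $F_\p$. Choose words $\mathbf{a}$ for $\el$ and
$\mathbf{b}$ for $\mu$ which become equal when the letters $s$ and $t$ are
identified. Then $F_\p\otimes M_{\mathbf{a}}\simeq F_\p\otimes M_{\mathbf{b}}$,
and so $e(\el)=e(\mu)$.
\end{proof}

\subsection*{\normalsize Conclusion}

Propositions \ref{necessary}, \ref{case1} and \ref{case2} together prove
\cite[Theorem 3.18]{Ch}:

\begin{theorem}\label{RB}
For every cyclotomic specialization $u_a=\zeta^aq^{m_a}$, $x=q^n$, the characters
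$\chi_\el$ and $\chi_\mu$ lie in the same Rouquier block of $\HH$ if and only if
$\el\approx\mu$. Explicitly, this means that $\el$ and $\mu$ are joined by a
finite chain of $d$-partitions of $r$ in which any two consecutive terms
$\nu,\nu'$ satisfy
\begin{itemize}
\item $\nu\sim\nu'$, if $n\neq0$;
\item $\nu\sim\nu'$ or $|\nu^{(a)}|=|\nu'^{(a)}|$ for all $a$, if $n=0$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{Ch}, condition (2) of Definition \ref{relation} is also given in a
second form: the characters of $\el^{st}$ and $\mu^{st}$ lie in the same Rouquier
block of the algebra of $G(2,1,|\el^{st}|)$ with parameters $q^{m_s}$,
$-q^{m_t}$ and $x=q^n$. This version follows as well. For $d=2$, conditions (1)
and (3) are automatic, and by Theorem \ref{RB} the second form says that
$\el^{st}\approx\mu^{st}$. Using it in place of (2) therefore does not change the
relation $\approx$. If $n\neq0$ and $n$ divides $m_t-m_s$, then equality of
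charged contents for $(0,k)$ is already an equivalence relation, and the two
forms of the condition coincide.
\end{remark}

\end{document}
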